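\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[totalwidth=420pt,totalheight=625pt]{geometry}

\newcommand{\FFF}{\mathcal{F}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Dres}{D^{\text{\normalfont res}}}
\newcommand{\Drrs}{D^{\text{\normalfont rrs}}}
\newcommand{\var}{\mathit{var}}
\newcommand{\lit}{\mathit{lit}}
\newcommand{\Card}[1]{|#1|}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{Computing All Resolution-Path Dependencies\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Resolution paths give a tractable over-approximation of the dependencies among the variables of a quantified boolean formula (QBF). Slivovsky and Szeider (SAT 2012) showed how to test one pair of variables in linear time. They left open how fast the entire relation can be computed and whether it has a succinct representation. We show that linear time suffices to find all pairs involving a given variable, and that the entire relation can be computed deterministically in matrix multiplication time. The latter bound is optimal: for formulas with $n$ variables and $c\ge n$ clauses, the problem has the same time exponent as the product of an $n\times c$ and a $c\times n$ boolean matrix. We obtain a similar equivalence for $c<n$. We also prove unconditionally that representing the relation by reachability in a graph can require a number of arcs nearly quadratic in the size of the formula.
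\end{abstract}

\section{Introduction}

The evaluation of quantified boolean formulas (QBF) is PSPACE-complete~\cite{SM73}, and procedures for this task are constrained by the order of the quantifier prefix. Often this order is stricter than necessary. Consider the formula
\[
\forall x\,\exists y\,\exists z\;(x\vee y)\wedge(\neg x\vee\neg y)\wedge(y\vee z).
\]
The value of $y$ has to be chosen in response to that of $x$, whereas $z$ can be set to true in advance. \emph{Dependency schemes}~\cite{SamerSzeider09} detect such freedom by assigning to each formula a relation of potential dependencies. To be useful, this relation must be small, and it must be cheap to compute and to store.

Van Gelder~\cite{VanGelder11} proposed to identify dependencies by means of \emph{resolution paths}. Slivovsky and Szeider~\cite{SS12} proved that this yields a dependency scheme $\Dres$. Their main result is that, for a formula $\FFF$ and two variables $x,y$, one can decide $(x,y)\in\Dres_\FFF$ in time $\OOO(\Card{\FFF})$. Their method also finds all variables that depend on a given existential variable in linear time, but it does not do so for a universal variable, and it takes time $\OOO(\Card{\FFF}^3)$ for the entire relation. They asked for a faster algorithm, and for a succinct representation like that of Lonsing and Biere~\cite{LB09} for the standard dependency scheme.

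Later work recast resolution paths as walks in the implication graph~\cite{SS16a} and introduced the slightly coarser \emph{reflexive} scheme $\Drrs$ for use in Q-resolution~\cite{SS16b}. Peitl, Slivovsky, and Szeider~\cite{PSS19} avoid computing $\Drrs$ in advance. They find the variables on which a given variable depends on demand, by a widest-path computation in quasilinear time. Running one graph search per variable gives time $\OOO(n\Card{\FFF})$ for the entire relation on a formula with $n$ variables, and we know of no better bound for either scheme. It is cubic in $n$ already for formulas with $n$ wide clauses. More recent schemes refine $\Drrs$ by further conditions on paths~\cite{BBP24,CP26}; we do not treat these here.

In this work, we determine the complexity of computing $\Dres$ and $\Drrs$ up to equivalence with boolean matrix problems. All algorithms are deterministic.
\begin{itemize}
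\item For any variable, existential or universal, \emph{all} pairs involving it can be found in time $\OOO(\Card{\FFF})$ (Theorem~\ref{thm:single}).
\item For clauses of bounded width, the entire relation can be computed in time $\OOO(\Card{\FFF}+n^{\omega+\varepsilon})$, where $\omega$ is the exponent of matrix multiplication (Theorem~\ref{thm:all}).
\item For formulas with $n$ variables and $c\ge n$ arbitrary clauses, the problem has exactly the time exponent of the $n\times c\times n$ boolean matrix product. For $c<n$ it has exactly the exponent of a variant that we call the prefix product, and for $c\le\sqrt n$ it takes time $\Theta(n^2)$ (Theorem~\ref{thm:main}).
\item There are formulas for which every graph representing the relation by reachability has $\Card{\FFF}^{2-o(1)}$ arcs (Theorem~\ref{thm:repr}). So in this model the question about succinct representations has a negative answer.
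\end{itemize}
None of these results relies on a complexity hypothesis. Matrix multiplication is used as a black box, so one may insert the bound $\omega<2.372$ of~\cite{ADVXXZ25} or the recently announced bound $\omega\le 9/4$~\cite{OpenAI26}.

Computing $\Dres$ differs from computing a transitive closure in two respects. The vertices available to a path depend on its start, and the path must avoid the complement of its last literal. Dominator trees take care of the second condition. Georgiadis et al.~\cite{GGIPU17} compute the dominator trees for all roots of a fixed graph in time $\OOO(n^\omega\log n)$, but here each root sees a different graph. We handle both conditions by a recursion on pairs of intervals of the prefix. Its pattern is familiar from offline dynamic graph algorithms~\cite{Eppstein94,SankowskiMucha10} and from Harvey's matching algorithm~\cite{Harvey09}.

\section{Preliminaries}

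\subsection{Quantified Boolean Formulas}

A \emph{QCNF formula} $\FFF$ consists of a quantifier prefix and a set of clauses over the quantified variables. Clauses are nonempty sets of literals, and no clause contains both a literal $\ell$ and its complement $\overline{\ell}$. We write $\var(\ell)$ for the variable of $\ell$, and $\lit(X)$ for the set of literals over a variable or set of variables $X$. The \emph{width} of a clause is its cardinality, and the \emph{size} $\Card{\FFF}$ is the sum of the widths. Unless stated otherwise, $n$ is the number of variables and $c$ the number of clauses. Every variable of an input formula occurs in a clause, so $n\le\Card{\FFF}\le nc$. We write $x<y$ if $x$ is quantified to the left of $y$, and $E(x)$ for the set of existential variables $y$ with $x<y$.

\subsection{Graphs and Boolean Matrices}

Running times refer to a random access machine with words of logarithmic length. They include reading the input and writing the output.

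In a digraph with root $a$, a vertex $u$ \emph{dominates} a reachable vertex $v$ if every path from $a$ to $v$ contains $u$. Dominance is the ancestor relation of a tree, and this \emph{dominator tree} can be computed in linear time~\cite{AHLT99,BGKRTW08}.

Matrix products are over the boolean semiring. A product of \emph{shape} $p\times q\times r$ multiplies a $p\times q$ matrix by a $q\times r$ matrix. If products of shape $k\times k\times k$ take time $\OOO(k^\beta)$, where $\beta>2$, then so does the reflexive and transitive closure $A^*$ of a $k\times k$ matrix $A$~\cite{FM71,Munro71}.

The \emph{exponent} of a problem with parameter $n$ is the infimum of all $\beta$ such that it can be solved deterministically in time $\OOO(n^\beta)$. For $\gamma>0$, let $\mu(\gamma)$ be the exponent of the product of shape $n\times\lceil n^\gamma\rceil\times n$. It is at most the algebraic exponent $\omega(1,\gamma,1)$ of rectangular matrix multiplication. In particular, $2\le\mu(1)\le\omega$.

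\section{Resolution-Path Dependencies}

We recall the definitions from~\cite{SS12,SS16b}. Only paths between literals of distinct variables will be needed.

\begin{definition}[Resolution path]
Let $X$ be a set of existential variables. An \emph{$X$-resolution path} from $\ell_1$ to $\ell_k'$ is a sequence $\ell_1,C_1,\ell_1',\dots,\ell_k,C_k,\ell_k'$ in which each $C_i$ is a clause containing $\ell_i$ and $\ell_i'$, with $\var(\ell_i)\ne\var(\ell_i')$, and in which $\ell_{i+1}=\overline{\ell_i'}$ and $\var(\ell_i')\in X$ for $i<k$. The variables $\var(\ell'_i)$ with $i<k$ are its \emph{pivots}. If such a path exists, $\ell_1$ and $\ell'_k$ are \emph{$X$-connected}.
\end{definition}
Paths can be reversed, so being $X$-connected is symmetric.

\begin{definition}[Resolution-path dependency schemes]
Call $(x,y)$ an \emph{$X$-pair} if there is a literal $b\in\lit(y)$ such that $x$ is $X$-connected to $b$ and $\neg x$ is $X$-connected to $\overline b$. The relation $\Dres_\FFF$ consists of the pairs $(x,y)$ such that $x<y$, the quantifiers of $x$ and $y$ differ, and $(x,y)$ is an $(E(x)\setminus\{y\})$-pair. The relation $\Drrs_\FFF$ is defined in the same way with $E(x)$ in place of $E(x)\setminus\{y\}$.
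\end{definition}

The \emph{implication graph} $H$ of $\FFF$ has the literals as vertices. It has an arc $a\to b$ if $\var(a)\ne\var(b)$ and some clause contains $\overline a$ and $b$. Thus $a\to b$ is an arc if and only if $\overline b\to\overline a$ is one. In any digraph on literals, an \emph{$X$-walk} is a walk with at least one arc whose internal vertices all lie in $\lit(X)$. Walks refer to $H$ unless another graph is named.

\begin{lemma}[cf.~\cite{SS16a}]\label{lem:walk}
Literals $a$ and $b$ of distinct variables are $X$-connected if and only if there is an $X$-walk from $\overline a$ to $b$.
\end{lemma}
\begin{proof}
A resolution path as above gives the walk $\overline{\ell_1},\ell_1',\dots,\ell_k'$. Conversely, we turn a walk into a resolution path by choosing a witnessing clause for each arc.
\end{proof}
To decide whether $(x,y)$ is an $X$-pair, it is therefore enough to know which of the four possible $X$-walks from $\lit(x)$ to $\lit(y)$ exist.

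\begin{example}\label{ex:dom}
Let $\FFF=\forall x\exists y\exists z\,(x\vee y)\wedge(\neg x\vee y)\wedge(\neg y\vee z)\wedge(\neg y\vee\neg z)$. The walks $x,y$ and $\neg x,y,z,\neg y$ show that $(x,y)\in\Drrs_\FFF$. But every walk from a literal of $x$ to $\neg y$ passes through $y$, so $(x,y)\notin\Dres_\FFF$.
\end{example}

\section{Computing the Dependencies of a Variable}

For a fixed variable $x$, the scheme $\Dres$ forbids a different pivot for each target $y$. This is the obstacle pointed out in~\cite{SS12}. As Example~\ref{ex:dom} suggests, the restriction matters only when one literal of $y$ dominates the other.

\subsubsection{Construction.}
We first replace $H$ by a graph $H^+$ of size $\OOO(\Card{\FFF})$. Its vertices are the literals and, for each clause $\{\ell_1,\dots,\ell_k\}$, new \emph{auxiliary} vertices $f_1,\dots,f_k,g_1,\dots,g_k$. The clause contributes the arcs $f_i\to\ell_i$ and $g_i\to\ell_i$ for $i\le k$, and the arcs
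\[
f_i\to f_{i+1},\qquad g_{i+1}\to g_i,\qquad \overline{\ell_i}\to f_{i+1},\qquad \overline{\ell_{i+1}}\to g_i\qquad\text{for } i<k.
\]
Through these vertices, $\overline{\ell_i}$ reaches exactly the literals $\ell_j$ with $j\ne i$. So the arcs of $H$ correspond to the walks of $H^+$ between literals that have only auxiliary internal vertices. For $a\in\lit(x)$, let $G_a$ be the graph with root $a$ obtained from $H^+$ by deleting the outgoing arcs of all literals outside $\{a\}\cup\lit(E(x))$.

\begin{lemma}\label{lem:dom}
Let $x<y$, $a\in\lit(x)$, and $b\in\lit(y)$. There is an $E(x)$-walk from $a$ to $b$ if and only if $b$ is reachable in $G_a$. There is an $(E(x)\setminus\{y\})$-walk from $a$ to $b$ if and only if, in addition, $\overline b$ does not dominate $b$ in $G_a$.
\end{lemma}
\begin{proof}
An $E(x)$-walk from $a$ to $b$ gives a walk in $G_a$, which avoids $\overline b$ if no internal vertex is a literal of $y$. Conversely, take a path from $a$ to $b$ in $G_a$ without repeated vertices. Its internal literals have outgoing arcs and differ from $a$ and $b$, so they lie in $\lit(E(x))\setminus\{b\}$. If $\overline b$ does not dominate $b$, the path can be chosen to avoid $\overline b$ as well.
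\end{proof}

\begin{theorem}\label{thm:single}
Given a QCNF formula $\FFF$ and a variable $v$, all pairs of $\Dres_\FFF$ and of $\Drrs_\FFF$ that contain $v$ can be listed in time $\OOO(\Card{\FFF})$.
\end{theorem}
\begin{proof}
For the pairs $(v,y)$, we compute the dominator trees of $G_v$ and $G_{\neg v}$ together with their preorder and postorder numbers. By Lemmas~\ref{lem:walk} and~\ref{lem:dom}, each $y$ can then be tested in constant time.

For the pairs $(x,v)$, we use a linear-time version of the widest-path approach of~\cite{PSS19}. Fix $b\in\lit(v)$. We maintain a set of \emph{open} vertices of $H^+$, initially the auxiliary ones. A vertex is \emph{marked} if it has a walk of positive length to $b$ whose internal vertices are open. To keep the marks up to date, we mark the in-neighbors of $b$ at the start, and we mark the in-neighbors of any vertex as soon as it is both open and marked. This takes linear time in total.

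Now visit the variables $x$ from right to left. First record whether $x$ and $\neg x$ are marked. Then open both literals if $x$ is existential and $x\ne v$. At the time of recording, the open literals are those of $E(x)\setminus\{v\}$. Hence the records for the two choices of $b$ determine all pairs $(x,v)\in\Dres_\FFF$. For $\Drrs$ we drop the condition $x\neq v$.
\end{proof}

Every pair contains one universal and one existential variable, so we obtain the following.

\begin{corollary}\label{cor:sparse}
If $\FFF$ has $n_\forall$ universal and $n_\exists$ existential variables, both at least one, then $\Dres_\FFF$ and $\Drrs_\FFF$ can be listed in time $\OOO(\min(n_\forall,n_\exists)\cdot\Card{\FFF})$.
\end{corollary}

\section{Computing the Entire Relation}\label{sec:all}

From now on the output is the $n\times n$ matrix of the relation. Writing a list instead would not help in the worst case. With just two clauses, one containing all variables and the other their negations, there can be $\Omega(n^2)$ pairs.

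For sets $V$ and $P$ of variables, let $H[V;P]$ be the digraph on $\lit(V)$ that has an arc $a\to b$ whenever there is a $P$-walk from $a$ to $b$. Loops are allowed.

\begin{lemma}\label{lem:elim}
Let $N\subseteq V$ and $a,b\in\lit(V)$. There is a $(P\cup N)$-walk from $a$ to $b$ if and only if $H[V;P]$ has an $N$-walk from $a$ to $b$.
\end{lemma}
\begin{proof}
Cutting a $(P\cup N)$-walk at its internal vertices in $\lit(N)$ leaves a sequence of $P$-walks between literals in $\lit(V)$. Conversely, each arc of $H[V;P]$ can be expanded to a $P$-walk.
\end{proof}
So if $A$ is the adjacency matrix of $H[V;P]$, then that of $H[V;P\cup N]$ is
\begin{equation}\label{eq:elim}
A\;\vee\;A_{V,N}\,(A_{N,N})^*\,A_{N,V},
\end{equation}
where the subscripts select the rows and columns of the corresponding literals.

\medskip\noindent\textbf{Algorithm Eliminate.}
Let $v_1<\dots<v_n$ be the variables. By appending variables without occurrences, we may assume that $n$ is a power of two. For intervals $I,J\subseteq\{1,\dots,n\}$ put
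\begin{align*}
V(I,J)&=\{\,v_i : i\in I\cup J\,\},\\
P(I,J)&=\{\,v_i : v_i\text{ is existential},\ i>\max I,\ i\notin J\,\},
\end{align*}
and $H_{I,J}=H[V(I,J);P(I,J)]$. Thus $P(I,J)$ contains the variables that $\Dres$ allows as pivots for \emph{all} pairs $(v_i,v_j)$ with $i\in I$ and $j\in J$.

The algorithm starts with $I=J=\{1,\dots,n\}$, where $H_{I,J}=H$. Given $H_{I,J}$ with $\Card I=\Card J>1$, it considers the four pairs $(I',J')$ formed by a half $I'$ of $I$ and a half $J'$ of $J$. For each of them it evaluates~\eqref{eq:elim} with $N=P(I',J')\setminus P(I,J)$, restricts the result to $\lit(V(I',J'))$, and recurses on $(I',J')$. We write $H_{i,j}$ for the graph $H_{\{i\},\{j\}}$ at a leaf.

\begin{lemma}\label{lem:algo}
Suppose products of shape $k\times k\times k$ take time $\OOO(k^\beta)$ with $\beta>2$. Given $H$, Eliminate computes the graphs $H_{i,j}$ for all $1\le i,j\le n$ in time $\OOO(n^\beta)$.
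\end{lemma}
\begin{proof}
We have $P(I,J)\subseteq P(I',J')$, because $\max I'\le\max I$ and $J'\subseteq J$. If $v_i\in N$, then $i>\max I'$, and either $i\le\max I$ or $i\in J$. In both cases $i\in I\cup J$. Hence $N\subseteq V(I,J)$, and by Lemma~\ref{lem:elim} the algorithm passes $H_{I',J'}$ to the recursive call.

If $\Card I=\Card J=h$, then $H_{I,J}$ has at most $4h$ vertices. So the running time satisfies $T(h)=4T(h/2)+\OOO(h^\beta)$, which gives $T(n)=\OOO(n^\beta)$.
\end{proof}

\begin{theorem}\label{thm:all}
Let $\beta$ be as in Lemma~\ref{lem:algo}. The relations $\Dres_\FFF$ and $\Drrs_\FFF$ can be computed with one product of shape $2n\times c\times 2n$ and additional time $\OOO(nc+n^\beta)$. For clauses of bounded width they can be computed in time $\OOO(\Card{\FFF}+n^\beta)$.
\end{theorem}
\begin{proof}
Let $M$ be the incidence matrix of literals and clauses. Then $a\to b$ is an arc of $H$ if and only if $\var(a)\ne\var(b)$ and $(MM^{\mathsf T})[\overline a,b]=1$. For bounded width, we instead list the pairs of literals in each clause.

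Now run Eliminate. Since $P(\{i\},\{j\})=E(v_i)\setminus\{v_j\}$, the arcs of $H_{i,j}$ tell us whether $(v_i,v_j)\in\Dres_\FFF$. The two schemes differ only if $v_j\in E(v_i)$. In that case Lemma~\ref{lem:elim} with $N=\{v_j\}$ yields the $E(v_i)$-walks in constant time.
\end{proof}
The transitive closure of $\Dres_\FFF$, which is needed for quantifier shifting and backdoor sets~\cite{SamerSzeider09}, comes within the same bounds. The next two lemmas provide reductions in the opposite direction.

\begin{lemma}\label{lem:product}
Let $A$ be an $n\times c$ matrix and $B$ a $c\times n$ matrix. In time $\OOO(nc)$ one can construct a formula $\FFF$ with $2n+1$ variables and at most $c+n+1$ clauses such that $AB$ is a submatrix of both $\Dres_\FFF$ and $\Drrs_\FFF$.
\end{lemma}
\begin{proof}
The prefix is $\forall x_1\dots\forall x_n\exists y_1\dots\exists y_n\exists z$. The clauses are $\{z,\neg x_1,\dots,\neg x_n\}$, the clauses $\{\neg y_j,\neg z\}$ for $j\le n$, and the nonempty sets among
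\[
C_k=\{\,x_i: A[i,k]=1\,\}\cup\{\,y_j: B[k,j]=1\,\},\qquad k\le c.
\]
Each $\neg x_i$ is $\{z\}$-connected to each $\neg y_j$. A resolution path from $x_i$ starts in some $C_k$. If it continues, it must use a pivot $y_j$, then possibly the pivot $z$, and so it ends in $\neg z$ or in a universal literal. Hence $x_i$ is not connected to any $\neg y_j$, and it is connected to $y_j$ exactly if some $C_k$ contains both. So $(x_i,y_j)$ belongs to either relation if and only if $(AB)[i,j]=1$.
\end{proof}

A \emph{network} of order $n$ is a digraph without loops with designated vertices $s_1,\dots,s_n$ and $t_1,\dots,t_n$, not necessarily distinct. Its \emph{matrix} has entry $1$ at $(i,j)$ if $t_j$ is reachable from $s_i$.

\begin{lemma}\label{lem:and}
Let $G$ and $G'$ be networks of order $n$ with matrices $A$ and $A'$ and with $m$ arcs in total. In linear time one can construct a formula $\FFF$ of size $\OOO(n+m)$, with binary clauses and a prefix of the form $\forall^*\exists^*$, such that the entrywise conjunction $A\wedge A'$ is a submatrix of both $\Dres_\FFF$ and $\Drrs_\FFF$. It has at most $2n+\Card{V(G)}+\Card{V(G')}$ variables.
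\end{lemma}
\begin{proof}
Take $G$ and $G'$ to be disjoint, write $s_i',t_j'$ for the designated vertices of $G'$, and delete isolated vertices that are not designated. We use universal variables $x_1,\dots,x_n$, followed by existential variables $y_1,\dots,y_n$ and one existential variable for each vertex. There is a clause $(\neg u\vee v)$ for each arc $u\to v$, and for each $i\le n$ there are the clauses
\[
(\neg x_i\vee s_i),\qquad(\neg t_i\vee y_i),\qquad(x_i\vee s_i'),\qquad(\neg t_i'\vee\neg y_i).
\]
In $H$, arcs from literals of the $y_j$ lead only to negated vertices. Arcs from negated vertices lead only to negated vertices or universal literals. So if a walk from $\lit(x_i)$ to $\lit(y_j)$ has existential internal vertices, then these are all unnegated vertices of $G$ or $G'$. Such a walk either goes from $x_i$ through $G$ to $y_j$, which is possible exactly if $A[i,j]=1$, or from $\neg x_i$ through $G'$ to $\neg y_j$, which is possible exactly if $A'[i,j]=1$. The claim follows from Lemma~\ref{lem:walk}.
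\end{proof}
Taking $G'$ to be a copy of $G$, we see that the transitive closure of a digraph with $n$ vertices and $m$ arcs reduces to computing $\Dres$ for $\OOO(n)$ variables and $\OOO(n+m)$ binary clauses. In particular, the exponent in Theorem~\ref{thm:all} cannot be improved for bounded width without improving boolean matrix multiplication.

\section{Formulas with Few Clauses}

Theorem~\ref{thm:all} and Lemma~\ref{lem:product} match when $c\ge n$. In this section we cover the remaining range. The corresponding matrix problem is the following.

\begin{definition}[Prefix product]
Let $c\le n$. An instance of the \emph{prefix product} of size $(n,c)$ consists of a $c\times c$ matrix $A$, a $c\times n$ matrix $B$, and $n$ queries $(i,t)\in\{1,\dots,c\}^2$. The answer to $(i,t)$ is the row vector $\bigvee_{k\le t}A[i,k]\wedge B[k,\cdot]$. For $0<\gamma<1$, let $\pi(\gamma)$ be the exponent of this problem for $c=\lceil n^\gamma\rceil$.
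\end{definition}
Queries with $t=c$ show that the product of shape $c\times c\times n$ is a special case. By transposition, so is the product of shape $n\times c\times c$. On the other hand, writing down one truncated row of $A$ per query gives a product of shape $n\times c\times n$, so $\pi(\gamma)\le\mu(\gamma)$. We can also answer all queries in time $\OOO(n^2+nc^2)$, by running through $t=1,\dots,c$ for each~$i$.

\begin{lemma}\label{lem:prefix}
Given an instance of the prefix product of size $(n,c)$, one can construct in time $\OOO(nc)$ a formula $\FFF$ with $2n+c+1$ variables and at most $3c+1$ clauses such that the answers form a submatrix of both $\Dres_\FFF$ and $\Drrs_\FFF$.
\end{lemma}
\begin{proof}
Let $(i_q,t_q)$ be the $q$-th query. Start with the prefix $\exists u_c\dots\exists u_1\exists z\forall y_1\dots\forall y_n$. For each $q$, insert $\exists x_q$ so that exactly $u_1,\dots,u_{t_q}$ among the $u_k$ are to its right. The clauses are $C_0=\{\neg z,\neg y_1,\dots,\neg y_n\}$ and, for $1\le i,k\le c$,
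\begin{align*}
C_k&=\{\neg u_k\}\cup\{\,y_j:B[k,j]=1\,\},\\
C_i^+&=\{z\}\cup\{\,u_k:A[i,k]=1\,\}\cup\{\,x_q:i_q=i\,\},\\
C_i^-&=\{z\}\cup\{\,u_k:A[i,k]=1\,\}\cup\{\,\neg x_q:i_q=i\,\}.
\end{align*}
Consider an $E(x_q)$-resolution path starting at a literal of $x_q$, and let $i=i_q$. The path stays in $C_i^+$ and $C_i^-$ until it uses the pivot $z$ or a pivot $u_k$ with $k\le t_q$ and $A[i,k]=1$. It then enters $C_0$ or $C_k$ and must end there. All these pivots are available from both literals of $x_q$. So both literals are connected to every $\neg y_j$, and they are connected to $y_j$ exactly if entry $j$ of the $q$-th answer is $1$.
\end{proof}

For the converse, we show that $\OOO(c)$ variables suffice as pivots. The construction adapts the sparse connectivity certificates of Nagamochi and Ibaraki~\cite{NI92}.

\subsubsection{Construction.}
An existential variable that occurs in only one polarity is never a pivot and belongs to no dependency pair, so we ignore it. We process the other existential variables from right to left, maintaining four forests whose vertices are the clauses. Initially they have no edges.

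Call the current variable $w$ \emph{redundant} if, in each of the four forests, all clauses containing $w$ or $\neg w$ lie in one tree. Otherwise call $w$ \emph{essential}. In that case some forest has clauses $C\ni w$ and $C'\ni\neg w$ in different trees, since both polarities occur. We add one such edge $CC'$ to one such forest and label it with $w$. There are fewer than $4c$ essential variables. If we store tree identifiers explicitly, the construction takes time $\OOO(\Card{\FFF}+c^2)$.

Finally, we add to each clause $C$ a new existential variable $m_C$, its \emph{marker}, quantified at the end of the prefix. Markers occur only positively. They are never pivots and do not affect the connections between the original literals. For each redundant $w$ we fix a clause $C_w$ containing it and write $m_w$ for the marker of $C_w$.

\begin{lemma}\label{lem:kernel}
Let $x<y$ be original variables with different quantifiers, and let $X$ be the set of essential variables to the right of $x$.
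\begin{enumerate}
\item A literal of $x$ and a literal of $y$ are $E(x)$-connected if and only if they are $X$-connected. They are $(E(x)\setminus\{y\})$-connected if and only if they are $(X\setminus\{y\})$-connected.
\item Suppose $w\in\{x,y\}$ is redundant, $b\in\lit(w)$, and $a$ is a literal of the other variable. Then $a$ is $X$-connected to $b$ if and only if it is $X$-connected to $m_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ be redundant, let $C\ne C'$ be clauses in which it occurs, and let $W$ be a set of at most three variables. The four forests have disjoint sets of labels, so one of them has no label in $W$. When $w$ was processed, this forest contained a path from $C$ to $C'$. The path gives a \emph{detour avoiding $W$}, that is, a sequence
\[
C=C_0,\;p_1,\overline{p_1},\;C_1,\;\dots,\;p_s,\overline{p_s},\;C_s=C'
\]
with $p_i\in C_{i-1}$ and $\overline{p_i}\in C_i$, in which the variables $\var(p_i)$ are distinct, essential, to the right of $w$, and not in $W$.

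(1) Suppose an $E(x)$-resolution path contains a segment $\ell,C,p,\overline p,C',\ell'$ with $\var(p)$ redundant. Then $C\ne C'$, as clauses are not tautological. Replace $C,p,\overline p,C'$ by a detour avoiding $\{\var(\ell),\var(\ell'),y\}$. The result is again a resolution path. It has one redundant pivot fewer, and its new pivots lie in $X\setminus\{y\}$. Repeating this step proves both ``only if'' statements. The converses are trivial.

(2) Take an $X$-resolution path from $a$ that ends with $\ell,C,b$ or with $\ell,C,m_w$. In both cases $w$ occurs in $C$. The variable $\var(\ell)$ is essential or universal, so it is neither $w$ nor $m_w$. Let $b'$ be the other of the two literals $b$ and $m_w$, and let $C'$ be a clause containing $b'$. Then $w$ occurs in $C'$. If $C'=C$, we replace the last literal by $b'$. Otherwise we continue from $C$ along a detour to $C'$ avoiding $\{\var(\ell)\}$, and end with $b'$. The new pivots are essential and to the right of $w$, so they lie in $X$.
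\end{proof}

We also need a standard way of packing many small products into a few large ones (cf.~\cite{CW90}).

\begin{lemma}\label{lem:pack}
Any $t^2$ independent products of shape $p\times q\times r$ can be read off from $t^{o(1)}$ products of shape $3tp\times 3tq\times 3tr$.
\end{lemma}
\begin{proof}
Behrend's construction~\cite{Behrend46} gives, in time $t^{1+o(1)}$, a set $S\subseteq\{1,\dots,t\}$ of size $t^{1-o(1)}$ in which $s'+s''=2s$ implies $s'=s''=s$. Index $t\Card S$ of the products by the pairs $(u,s)\in\{1,\dots,t\}\times S$. Form two matrices of $3t\times 3t$ blocks. Place the left factor of product $(u,s)$ in block $(u,u+s)$ of the first matrix, and its right factor in block $(u+s,u+2s)$ of the second. All other blocks are zero. A contribution to block $(u,u+2s)$ of the product passes through an index $u+s'$ with $s'\in S$ and $2s-s'\in S$, so $s'=s$. Hence this block is product $(u,s)$. Repeat $\lceil t/\Card S\rceil$ times.
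\end{proof}

\begin{proposition}\label{prop:few}
Let $c\le n$. The relations $\Dres_\FFF$ and $\Drrs_\FFF$ can be computed with one run of Eliminate on $\OOO(c)$ variables, $n^{o(1)}$ prefix products of size $(\OOO(n),\OOO(c))$, and additional time $n^{2+o(1)}$. They can also be computed in time $\OOO(n^2+nc^2)$.
\end{proposition}
\begin{proof}
Carry out the construction above and put $r=\lceil n/c\rceil$. Insert existential dummy variables without occurrences into the prefix, and let $z_1<\dots<z_k$ be the essential variables, markers, and dummies. With $k=\OOO(c)$ we can arrange that $k$ is a power of two, that $z_1$ and $z_k$ are the first and last variables of the prefix, and that at most $r$ universal variables lie between $z_i$ and $z_{i+1}$ for each $i$. Put $Z_i=\{z_{i+1},\dots,z_k\}$, so $Z_0$ contains all the $z_j$. For an original variable $x$, let $i(x)$ be the index for which $Z_{i(x)}$ consists of the $z_j$ to the right of $x$.

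Markers and dummies are never pivots. So by Lemmas~\ref{lem:walk} and~\ref{lem:kernel}, each pair can be decided in constant time once we have the following information.
\begin{enumerate}
\item[(a)] For universal $x$ and $j>i(x)$: which $(Z_{i(x)}\setminus\{z_j\})$-walks and which $Z_{i(x)}$-walks from $\lit(x)$ to $\lit(z_j)$ exist.
\item[(b)] For essential $x$ and $a\in\lit(x)$, and for redundant $x$ and $a=\neg m_x$: which universal literals are reached from $a$ by $Z_{i(x)}$-walks.
\end{enumerate}
As in Theorem~\ref{thm:all}, one product of shape $\OOO(c)\times c\times\OOO(n)$ gives the arcs of $H$ from $\lit(Z_0)$ to $\lit(Z_0)$ and to the universal literals. The arcs from universal literals to $\lit(Z_0)$ follow by symmetry. We run Eliminate on the subgraph induced by $\lit(Z_0)$, with $z_1,\dots,z_k$ as its variables.

\emph{Computing (a).} With each node $(I,J)$ of the recursion we associate a matrix $S_{I,J}$. Its rows are the literals of the universal variables $x$ with $i(x)\in I$, its columns are the literals in $\lit(V(I,J))$, and its entries record the existence of $P(I,J)$-walks. At the root it consists of arcs of $H$.

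Consider a child $(I',J')$ and let $N=P(I',J')\setminus P(I,J)$. For $\ell\in\lit(V(I,J))$ and $b\in\lit(V(I',J'))$, put $M[\ell,b]=1$ if $\ell=b$, or if $\ell\in\lit(N)$ and $H_{I,J}$ has an $N$-walk from $\ell$ to $b$. The matrix $M$ is available from~\eqref{eq:elim}. Cutting a walk at its first internal vertex in $\lit(N)$, if any, shows that $S_{I',J'}$ is the product of the relevant rows of $S_{I,J}$ with $M$.

On the level where $\Card{I'}=h$, there are $(k/h)^2$ such products, each of shape $2rh\times 8h\times 4h$ after padding. We process the $\OOO(\log k)$ levels in turn and apply Lemma~\ref{lem:pack} with $t=k/h$ to each. Since $rk=\OOO(n)$, this takes $n^{o(1)}$ products of shape $\OOO(n)\times\OOO(c)\times\OOO(c)$. The leaf $(\{i(x)\},\{j\})$ now gives the $(Z_{i(x)}\setminus\{z_j\})$-walks from $\lit(x)$ to $\lit(z_j)$. Together with $H_{i(x),j}$ and Lemma~\ref{lem:elim}, it also gives the $Z_{i(x)}$-walks.

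\emph{Computing (b).} Let $\ell\in\lit(z_j)$, let $a\in\lit(Z_0)$, and let $b$ be a universal literal. Put $L[a,\ell]=1$ if there is a $Z_{j-1}$-walk from $a$ to $\ell$, and $U[\ell,b]=1$ if there is a $Z_{j-1}$-walk from $\ell$ to $b$. For each $j'$, Lemma~\ref{lem:elim} applied to $H_{j,j'}$ gives in constant time the $Z_{j-1}$-walks between $\lit(z_j)$ and $\lit(z_{j'})$, in both directions. This determines $L$. Moreover, $U[\ell,b]=1$ if and only if $\ell\to b$ is an arc, or there is a $Z_{j-1}$-walk from $\ell$ to some $\ell'\in\lit(Z_{j-1})$ such that $\ell'\to b$ is an arc. So $U$ is obtained from one product of shape $\OOO(c)\times\OOO(c)\times\OOO(n)$.

Now cut a $Z_i$-walk at an internal vertex whose variable is leftmost. This shows that there is a $Z_i$-walk from $a$ to $b$ if and only if $a\to b$ is an arc or
\[
\bigvee_{\ell\in\lit(Z_i)}L[a,\ell]\wedge U[\ell,b]=1.
\]
If we order the inner index $\ell$ from right to left, the at most $2n$ rows required in (b) are the answers of one prefix product.

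All the ordinary products used above are special cases of the prefix product, which proves the first claim. For the second, we multiply naively and do not pack. Eliminate takes time $\OOO(c^3)$. Part (a) takes time $\sum_h(k/h)^2\cdot\OOO(rh^3)=\OOO(nc^2)$, where $h$ ranges over the powers of two below $k$. The remaining steps take time $\OOO(n^2+nc^2)$.
\end{proof}

We can now state our main result. Let $\delta(\gamma)$ be the exponent of computing $\Dres_\FFF$ for formulas with at most $n$ variables and at most $n^\gamma$ clauses.

\begin{theorem}\label{thm:main}
For every $\gamma>0$,
\[
\delta(\gamma)=\begin{cases}\mu(\gamma)&\text{if }\gamma\ge1,\\ \pi(\gamma)&\text{if }\gamma<1.\end{cases}
\]
In particular, $\delta(\gamma)\le\omega(1,\gamma,1)$ for all $\gamma$. For $\gamma\le 1/2$ the problem takes time $\Theta(n^2)$. The same statements hold for $\Drrs$.
\end{theorem}
\begin{proof}
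By padding, constant factors in the dimensions do not affect these exponents. Each of $\delta(\gamma)$, $\mu(\gamma)$, and $\pi(\gamma)$ is at least $\max(2,1+\gamma)$ because of the size of the input and output. This absorbs all overheads of order $n^{2+o(1)}+nc$.

Let $\gamma\ge1$. Since $\mu(1)\le\mu(\gamma)$, Theorem~\ref{thm:all} with $\beta$ arbitrarily close to $\mu(1)$ gives $\delta(\gamma)\le\mu(\gamma)$. Lemma~\ref{lem:product} gives the reverse inequality, as $c+n+1=\OOO(n^\gamma)$.

Let $\gamma<1$. A prefix product of size $(n,c)$ contains a product of shape $c\times c\times c$, so $\gamma\mu(1)\le\pi(\gamma)$. Hence Eliminate on $\OOO(n^\gamma)$ variables runs in time $\OOO(n^{\pi(\gamma)+\varepsilon})$ for every $\varepsilon>0$, and Proposition~\ref{prop:few} gives $\delta(\gamma)\le\pi(\gamma)$. Lemma~\ref{lem:prefix} gives the reverse inequality.

The remaining claims follow from $\pi(\gamma)\le\mu(\gamma)\le\omega(1,\gamma,1)$ and the second bound of Proposition~\ref{prop:few}.
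\end{proof}

\section{Compact Representations}

One may hope to avoid the quadratic output by storing the relation implicitly. For the standard scheme, Lonsing and Biere~\cite{LB09} do so with a graph on classes of variables whose core is a forest. The following definition allows an arbitrary graph, with any number of additional vertices and no bound on the time needed to build it.

\begin{definition}[Graph representation]
A digraph $G$ \emph{represents} a dependency relation $D$ if there are maps $\sigma,\tau$ from variables to vertices of $G$ such that, for all universal $x$ and existential $y$, we have $(x,y)\in D$ if and only if $\tau(y)$ is reachable from $\sigma(x)$.
\end{definition}
A representation with $\OOO(\Card{\FFF}^2)$ arcs always exists. We show that one cannot do much better. The first ingredient is a form of Nechiporuk's lower bound for rectifier networks (see~\cite{JS13}), whose short proof we include.

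\begin{lemma}\label{lem:nech}
Let $t\ge2$, and let $M$ be an $N\times N$ matrix with $e$ ones and no $t\times t$ submatrix of ones. Every network with matrix $M$ has at least $e/t^2-2N$ arcs.
\end{lemma}
\begin{proof}
Add $N$ new sources and $N$ new sinks, each attached to its designated vertex by one arc. For each one of $M$, choose a path from the corresponding source to the corresponding sink. Charge the entry to the first arc $u\to v$ of the path such that $v$ reaches fewer than $t$ of the new sinks. The last arc has this property. Either $u$ is a new source or it reaches at least $t$ new sinks. In both cases it is reached from fewer than $t$ new sources. So each arc is charged fewer than $t^2$ times.
\end{proof}

The second ingredient is that the conjunction of two matrices with small networks can be dense and yet free of large submatrices of ones. A gap of a similar kind is known for complementation~\cite{JS13,Sergeev14}.

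\begin{lemma}\label{lem:hard}
Let $r\ge3$, $N=2^{r^2}$, and $t=3r^2$. There are two networks of order $N$, each with at most $r2^rN$ arcs, whose matrices $A$ and $A'$ have the following property: $A\wedge A'$ has at least $N^2/2^{2r+3}$ ones and no $t\times t$ submatrix of ones.
\end{lemma}
\begin{proof}
Index the rows and columns by $r$-tuples of vectors in $\mathbb F_2^r$. Put $A[\mathbf u,\mathbf v]=1$ if $\langle u_i,v_i\rangle=1$ for all $i\le r$. The usual network for a Kronecker power has layers $0,\dots,r$, each a copy of the index set. It has an arc from $\mathbf u$ in layer $i-1$ to $\mathbf v$ in layer $i$ if $\langle u_i,v_i\rangle=1$ and the tuples agree outside position $i$. With the first and last layers as designated vertices, this network has matrix $A$ and at most $r2^rN$ arcs. The fraction of ones in $A$ is $2^{-r}(1-2^{-r})^r\ge2^{-r-1}$.

A \emph{block} of a matrix is a sequence of $t$ distinct rows together with a sequence of $t$ distinct columns such that all $t^2$ entries are ones. To bound the number $b$ of blocks of $A$, we first count the sequences $p_1,\dots,p_t,q_1,\dots,q_t\in\mathbb F_2^r$ with $\langle p_i,q_j\rangle=1$ for all $i,j$. The $p_i$ span a space $V$ of some dimension $d\ge1$. Choose $r$ of them, with repetitions allowed, that span $V$. There are at most $2^{r^2}$ possibilities for this $r$-tuple of vectors. Given the tuple, each $q_j$ satisfies $d$ independent linear equations and has at most $2^{r-d}$ possible values. Given also $q_1$, each $p_i$ lies in $V$ and satisfies $\langle p_i,q_1\rangle=1$, which leaves $2^{d-1}$ values. So there are at most $2^{r^2+(r-1)t}$ sequences. Applying this to each of the $r$ positions gives
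\[
b\le 2^{r^3}(N/2^r)^t .
\]

Obtain $A'$ from $A$ by permuting the rows and the columns independently and uniformly at random. It has the same network with relabeled designated vertices. Let $X$ be the number of ones of $A\wedge A'$ and $Y$ the number of its blocks. Then $\mathbb E[X]\ge N^22^{-2r-2}$. Since $t\le N/2$, there are at least $(N/2)^t$ sequences of $t$ distinct rows, and likewise for columns. So a fixed block of $A$ is a block of $A'$ with probability at most $b/(N/2)^{2t}$, and
\[
\mathbb E[Y]\le \frac{b^2}{(N/2)^{2t}}\le 2^{2r^3-2(r-1)t}=2^{-4r^3+6r^2}\le2^{-2r^3}.
\]
Thus some outcome has $X-N^2Y\ge N^22^{-2r-3}$. As $X\le N^2$, this outcome has $Y=0$.
\end{proof}

\begin{theorem}\label{thm:repr}
There are arbitrarily large formulas $\FFF$, with binary clauses and a prefix of the form $\forall^*\exists^*$, such that every digraph representing $\Dres_\FFF$ or $\Drrs_\FFF$ has at least
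\[
\Card{\FFF}^2\big/\,2^{\OOO(\sqrt{\log\Card{\FFF}})}
\]
arcs.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:and} to the networks of Lemma~\ref{lem:hard}. The resulting formula satisfies $N\le\Card{\FFF}=\OOO(r2^rN)$. After deleting loops, a digraph representing either relation is a network with matrix $A\wedge A'$, with designated vertices $\sigma(x_i)$ and $\tau(y_j)$. By Lemma~\ref{lem:nech} it has at least $N^2/(9r^4\,2^{2r+3})-2N$ arcs. For large $r$ this is $\Card{\FFF}^2/2^{\OOO(r)}$, and $r\le\sqrt{\log_2\Card{\FFF}}$.
\end{proof}
With a single quantifier alternation the relations are transitive, so passing to the transitive closure does not help.

For arbitrary data structures we obtain a weaker bound. P\u{a}tra\c{s}cu~\cite{Patrascu11} proved that a reachability oracle for digraphs of size $m$ that uses $m\log^{\OOO(1)}m$ cells of $\OOO(\log m)$ bits needs $\Omega(\log m/\log\log m)$ probes per query. By Lemma~\ref{lem:and}, applied to two copies of one graph, the same holds for membership queries to $\Dres_\FFF$ or $\Drrs_\FFF$ with $m=\Card{\FFF}$. So no representation combines quasilinear space with constant query time.

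\section{Conclusion}

We have shown that all resolution-path dependencies of a variable can be found in the linear time previously needed to test one pair. For every polynomial relation between the numbers of variables and clauses, computing the entire relation is equivalent to a boolean matrix problem. The relation has no graph representation of truly subquadratic size.

Two questions remain. First, our equivalence is in terms of the numbers of variables and clauses, and it does not account for the sparsity of each clause. For bounded width we obtain time $\OOO(\min(n\Card{\FFF},\Card{\FFF}+n^{\omega+\varepsilon}))$, which agrees with the classical bounds for transitive closure. Transitive closure reduces to our problem at every density, but we do not have a converse reduction that preserves sparsity. Second, it would be interesting to know whether the schemes of~\cite{BBP24,CP26} can be computed in matrix multiplication time. Their additional restrictions on paths do not seem to fit the recursion of Section~\ref{sec:all}.

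\end{document}
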